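# Non-Interactive Simulation of Binary Random Variables at Low Noise

Claude

*Autonomous unpublished manuscript*

**Abstract**—Two parties observe a doubly symmetric binary source with correlation $\rho$, and each outputs one bit. We determine exactly how strongly these bits can agree at low noise. For all marginals $a\ne b$ there is $\rho_0<1$ such that, for $\rho\in[\rho_0,1)$, the optimum equals the Gaussian value in Borell's theorem. There is no assumption on influences and no error term. Hamming balls approach the optimum, and no finite blocklength attains it. For equal dyadic marginals, lexicographic sets are optimal at low noise. We also settle the minimization half of Mossel's mean-$1/4$ problem at both ends of the range of $\rho$: antipodal subcubes are optimal near $0$, and antipodal Hamming balls near $1$.

## I. Introduction

Let $(\mathbf X,\mathbf Y)$ consist of $n$ independent pairs of uniform signs with correlation $\rho\in(0,1)$. The *non-interactive simulation (NIS) problem* asks for the joint laws of signs $U,V$ with $U-\mathbf X-\mathbf Y-V$. Put
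$$\overline\Theta_n(a,b):=\max\{\mathbb P(U=V=1):\mathbb P(U=1)=a,\ \mathbb P(V=1)=b\},\tag{1}$$
and define $\underline\Theta_n$ with a minimum. The limits $\overline\Theta,\underline\Theta$ as $n\to\infty$ describe the closure of the set of these laws, and $\overline\Theta(a,b)=b-\underline\Theta(1-a,b)$.

Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. For standard normals $Z,Z'$ with correlation $\rho$, set
$$\Lambda_\rho(a,b):=\mathbb P\big(Z>\bar\Phi^{-1}(a),\ Z'>\bar\Phi^{-1}(b)\big).$$
Concentric and antipodal Hamming balls give, by the central limit theorem,
$$\overline\Theta(a,b)\ge\Lambda_\rho(a,b),\qquad\underline\Theta(a,b)\le\Lambda_{-\rho}(a,b).\tag{2}$$
For a Gaussian source these values are optimal by Borell's theorem [1]. For the binary source they need not be, as dictators show. This paper proves that at low noise each bound in (2) is exact outside a vanishing neighborhood of one diagonal of the square.

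### A. Motivations for the Problem

Witsenhausen [2] posed the problem in 1975 and solved it at $a=b=\frac12$. Hypercontractivity and its reverse give bounds for general marginals [3], [4]. Mossel asked in 2017 for $\overline\Theta(\frac14,\frac14)$ and $\underline\Theta(\frac14,\frac14)$; see [5]. Yu and Tan [5] showed that the first equals $(\frac{1+\rho}4)^2$, and conjectured that the second equals $(\frac{1-\rho}4)^2$. The published exact values that we know of all concern isolated pairs $(a,b)$.

### B. Connections to Other Problems

The Majority Is Stablest theorem [6] transfers Borell's inequality to the cube for functions of small influence, with an additive error. Eldan, Mikulincer and Raghavendra [7] made this error polynomial in the largest influence. The value $\overline\Theta$ can be approximated algorithmically [8], [9], and its exponent is known for exponentially small marginals [10], [11]. None of these results gives the exact value.

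The first-order term at $\rho=0$ is the minimum average distance problem. There, Yu [12] proved that the Gaussian value is exact at small densities, and Fang and Huang [13] proved that subcubes are optimal at density $1/8$.

Our method has two sources. Integrating a level-1 inequality along the noise is Eldan's approach to Borell's theorem [14], which [7] adapts to the cube. Combining exponential tilting with a fourth-moment estimate for stop-loss functions is Yu's approach in [12].

### C. Main Contributions

Theorem 1 shows that $\overline\Theta(a,b)=\Lambda_\rho(a,b)$ for $a\ne b$, and $\underline\Theta(a,b)=\Lambda_{-\rho}(a,b)$ for $a+b\ne1$, once $\rho$ is close enough to $1$. The threshold is uniform on compact sets of marginals. Thus the binary NIS problem is solved exactly on a set of marginals whose area tends to $1$ as $\rho\to1$.

Theorem 2 treats equal dyadic marginals. Together, the two theorems answer the question of [5] at low noise for every dyadic pair. Theorem 3 concerns Mossel's problem.

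The difficulty in Theorem 1 is that no error can be tolerated. Even for Hamming balls, two effects of the same order $1/n$ compete. The lattice spacing helps to keep two sets apart, while the heavy tail of the number of flips brings them together. We show that the second effect prevails, for arbitrary functions.

### D. Paper Organization

Section II reduces the problem to one function. Section III proves a differential inequality along the noise semigroup, and Section IV estimates its terms. Section V contains the main theorems, and Section VI concludes.

## II. Definitions and Preliminaries

### A. Basics of Discrete Fourier Analysis

Functions $f,g$ map $\{-1,1\}^n$ to $[0,1]$, which covers randomized protocols. We write $\hat f_S$ for Fourier coefficients, $W_1[f]=\sum_i\hat f_i^2$, and $x^i$ for $x$ with coordinate $i$ flipped. With $T_r=\sum_Sr^{|S|}\,\mathrm{proj}_S$ the noise operator, $\mathbb P(U=V=1)=\langle f,T_\rho g\rangle$.

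We use hypercontractivity, the Berry–Esseen theorem, and the following standard facts; see [15] for (3)–(5). First,
$$\mathrm{Ent}(\chi^2)\le\sum_i\mathbb E\big(\chi(x^i)-\chi(x)\big)_+^2.\tag{3}$$
Next, let $B_i$ be independent Bernoulli$(p_i)$ variables, and let $\xi,f$ be functions of them with $|\xi|\le1$ and $0\le f\le1$. Hoeffding's inequality and superadditivity of relative entropy give the level-1 inequalities
$$\sum_i\big(\mathbb E[\xi(B_i-p_i)]\big)^2\le Cy^2\log(e/y),\qquad y=\mathbb E|\xi|,\tag{4}$$
$$\sum_iD(\pi_i^*\|p_i)\le\log(1/\mathbb Ef),\qquad\pi_i^*=\mathbb E[fB_i]/\mathbb Ef.\tag{5}$$
Finally, let $Y=\sum Y_i$ have bounded independent centered summands and variance $1$. For $y\ge0$ and $\gamma_y=\sum\mathbb E|Y_i|^3e^{y|Y_i|}$, [16, Prop. 4.5] states that
$$\mathbb P(Y\ge y)/\bar\Phi(y)=1+O\big((1+y^3)\gamma_ye^{4y^3\gamma_y}\big).\tag{6}$$

### B. The Noise Operator on the Gaussian Scale

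For $r\in(0,1)$ put
$$\sigma=\sqrt{1-r^2},\qquad p=\tfrac{1-r}2,\qquad\alpha=\tfrac{\sigma^2}{4r^2}.$$
Let $\mathbb E_x$ denote expectation when the coordinates of $x$ are flipped according to independent Bernoulli$(p)$ variables $B_i$. Assume $0<\mathbb Ef<1$. Define the *level* $t=t(x)$, and further quantities, by
$$m=T_rf(x)=\bar\Phi(t),\qquad m_i=T_rf(x^i),\qquad\theta_i=\log\frac{m_i}m,$$
$$z_i=\frac{m_i-m}{\phi(t)},\qquad q=\sum_i(z_i/r)^4.$$
Conditioning on $B_i$ gives
$$\mathbb E_x[f\cdot(B_i-p)]=\alpha r\phi(t)z_i,\qquad p(1-p)=\alpha r^2.\tag{7}$$
Applying (4) to $f$ or $1-f$ then gives
$$q\le C\sigma^{-8}.\tag{8}$$
Both $m_i/m$ and $(1-m_i)/(1-m)$ lie in $[\sigma^2/4,4/\sigma^2]$. Hence the levels $t,t'$ at the ends of any edge satisfy
$$\Big|\int_t^{t'}(1+|y|)\,dy\Big|\le C\log(2/\sigma).\tag{9}$$

### C. Reduction to One Function

Let $a=\bar\Phi(s)$ and $b=\bar\Phi(s')$ with $a+b<1$, so that $d:=(s+s')/2>0$. Through Section V-A, $(a,b)$ ranges over a fixed compact subset of this open triangle. Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on this set but never on $n$ or $\rho$. The letter $K$ denotes a factor $\exp(C\sigma^{-3/2})$, where $C$ may change from line to line.

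Put $r_0=\sqrt\rho$ and $\sigma_0=\sqrt{1-\rho}$. We take $\sigma_0$ small, and $o(1)$ refers to $\sigma_0\to0$. For $0\le r\le r_0$ let
$$\kappa=\sqrt2\,d/\sigma_0,\qquad\beta=d/\sigma,\qquad\omega=\sqrt{1-\beta^2/\kappa^2}\in[2^{-1/2},1].$$
With $Z,Z'$ standard normals of correlation $\beta/\kappa$, define
$$\psi_r(\bar\Phi(t)):=\mathbb P(Z>t\mid Z'>\kappa),\qquad\Psi_f(r):=\mathbb E\psi_r(T_rf).\tag{10}$$
Differentiation gives
$$\begin{gathered}\psi_r'(\bar\Phi(t))=\frac{\bar\Phi((\kappa-\beta t/\kappa)/\omega)}{\bar\Phi(\kappa)},\\
h(t):=-\phi(t)^2\psi_r''(\bar\Phi(t))=\frac{\phi(\kappa)}{\kappa\bar\Phi(\kappa)}\,\frac\beta\omega\,\phi\Big(\frac{t-\beta}\omega\Big),\qquad r\,\partial_r\psi_r=\frac{r^2}{\sigma^2}h.\end{gathered}\tag{11}$$
The first fraction in $h$ lies in $[1,2]$. Thus $\psi_r$ is increasing and concave, and
$$\psi_r(\bar\Phi(\beta))\ge\tfrac12,\qquad\psi_r'(\bar\Phi(\beta))\ge e^{\beta^2/2}.\tag{12}$$
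Also $\psi_0'\asymp1$ on compact subsets of $(0,1)$. The map $t\mapsto\psi_r(\bar\Phi(t))$ is $1$-Lipschitz, and tends uniformly to $1$ and $0$ as $t-\beta\to-\infty$ and $+\infty$ respectively.

**Lemma 1.** *Let $\mathbb Ef=a$ and $\mathbb Eg=b$. If $\Psi_f(r_0)>\Psi_f(0)$ and $\Psi_g(r_0)>\Psi_g(0)$, then $\langle f,T_\rho g\rangle>\Lambda_{-\rho}(a,b)$.*

*Proof:* The function $\bar\Phi(\kappa)\psi_{r_0}'$ sends $\bar\Phi(t)$ to $\bar\Phi(2d/\sigma_0-t)$, so it is a decreasing involution. Young's inequality gives
$$mm'\ge\bar\Phi(\kappa)\big(\psi_{r_0}(m)+\psi_{r_0}(m')-1\big),$$
with equality when the two levels sum to $2d/\sigma_0$. Taking $m=T_{r_0}f$ and $m'=T_{r_0}g$, we get
$$\langle f,T_\rho g\rangle>\bar\Phi(\kappa)\big(\psi_0(a)+\psi_0(b)-1\big).$$
Equality holds in Young's inequality for $m=\bar\Phi((s-r_0Z)/\sigma_0)$ and $m'=\bar\Phi((s'+r_0Z)/\sigma_0)$. For this pair, $\mathbb E\psi_{r_0}(m)=\psi_0(a)$, $\mathbb E\psi_{r_0}(m')=\psi_0(b)$ and $\mathbb Emm'=\Lambda_{-\rho}(a,b)$. ∎

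## III. Basic Properties of the Functional $\Psi_f$

The correction term in the next lemma appears in work of El Karoui and Jiao [17]. We prove the uniform form that we need.

**Lemma 2.** *Let $Y=\sum Y_i$ have independent centered summands and variance $1$. Put $M_j=\sum\mathbb EY_i^j$. Uniformly in $k\in\mathbb R$,*
$$\mathbb E(Y-k)_+=\mathbb E\big[(Z-k)_+\big(1+\tfrac{M_3}6(Z^3-3Z)\big)\big]+O(M_4).\tag{13}$$

*Proof:* Since $\sum\mathbb E|Y_i|^3\le\sqrt{M_4}$, we may assume that $M_4$ is small. Let $\chi$ be the characteristic function of $Y$, and let $\chi_0(\theta)=e^{-\theta^2/2}(1+M_3(i\theta)^3/6)$. Because $|y|=\frac2\pi\int_0^\infty(1-\cos\theta y)\theta^{-2}d\theta$, the error is at most $\int_0^\infty|\chi-\chi_0|\theta^{-2}d\theta$.

For $\theta\le cM_4^{-1/6}$, expanding $\log\chi$ gives $|\chi-\chi_0|\lesssim M_4(\theta^4+\theta^6)e^{-\theta^2/2}$. For larger $\theta$ we use
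$$|\chi(\theta)|\le\tilde\chi(\theta):=\exp\Big(-\tfrac12\sum_i\big(1-|\mathbb Ee^{i\theta Y_i}|^2\big)\Big).$$
Taylor's theorem gives $\tilde\chi(\theta)\le e^{-\theta^2/3}$ for $|\theta|\le T:=cM_4^{-1/2}$. So the remaining part of $\chi_0$, and that of $\chi$ below $T$, contribute $O(M_4)$.

The function $\tilde\chi$ is nonnegative and positive definite. Its integral against a translate of $(1-|\theta|/T)_+$ is therefore largest when the translate is centered at $0$. Hence its integral over any interval of length $T$ is $O(1)$, and $\int_T^\infty\tilde\chi\,\theta^{-2}d\theta\lesssim T^{-2}$. ∎

Define
$$\ell(y)=y\log y-y+1,\qquad G(\theta)=\min\{\theta^4,1\}\max\{1,e^\theta\},$$
$$H(t,z)=2\int_0^z\frac{z-y}{1+ty}\,dy=\frac{2\ell(1+tz)}{t^2}.$$
For $t>0$ put $v=\phi(t)/\bar\Phi(t)$ and $\lambda=t/v$. Then $\lambda\in(0,1)$, $1-\lambda\asymp(1+t)^{-2}$, and $1+tz_i=1+\lambda(e^{\theta_i}-1)\ge\sigma^2/4$. The last bound also holds for $t\le0$, by passing to $1-f$.

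**Lemma 3 (Sharp level-1 inequality).** *At every point $x$,*
$$\alpha\sum_iH(t,z_i)\le1+K(1+|t|)^Cq.$$
*If $r\ge\frac12$, $\beta\ge2$ and $\beta/2\le t\le2\beta$, then also*
$$\alpha\sum_iH(t,z_i)\le1+Ct^{-4}\log^5(2/\sigma)\,\alpha\sum_iG(\theta_i).$$

*Proof:* By symmetry and continuity, assume $t>0$. With $\pi_i^*$ as in (5), set
$$\pi_i=p+\lambda(\pi_i^*-p)=p+\alpha rtz_i,\qquad\vartheta_i=\log\frac{\pi_i(1-p)}{p(1-\pi_i)},$$
$$\tau^2=2\sum_iD(\pi_i\|p),\qquad\mu_4=\sum_i\max\{p,\pi_i\}\vartheta_i^4.$$
The second derivative of $y\mapsto D(p+\alpha ry\|p)$ is at least $\alpha/(1+y)$. Hence $\alpha\sum H(t,z_i)\le\tau^2/t^2$. We claim that
$$\tau^2/t^2\le1+C\log(2+t)\,\mu_4/t^4.\tag{14}$$

This implies both assertions. Indeed, $\min\{\pi_i,1-\pi_i\}\ge(1-\lambda)p$, so $\mu_4\le t^4K(1+t)^Cq$. In the second case we have $p\asymp\alpha$, $|\vartheta_i|\lesssim\min\{|\theta_i|,1\}\log(2/\sigma)$, and $\pi_i\lesssim p\max\{1,e^{\theta_i}\}$.

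To prove (14), note first that
$$\tau^2/t^2\le1+C\log(2+t)/(1+t)^2.$$
For $t\ge1$ this follows from (5) and convexity. For $t\le1$ it follows from $D(\pi_i\|p)\le\alpha t^2z_i^2$ and Bessel's inequality. We may therefore assume that $t<\tau\le Ct$, and that $\epsilon:=(1+t)^2\mu_4/t^4$ is below a small constant.

Let $\nu$ be the product law under which $B_i$ has mean $\pi_i$, and let $S=\sum\vartheta_i(B_i-\pi_i)$. Then $d\nu/d\mathbb P_x=e^{S+\tau^2/2}$. Put $J=\sum\vartheta_i(\pi_i-p)$ and $I_k(y)=\int_0^\infty u^ke^{-yu}\phi(u)\,du\asymp(1+y)^{-k-1}$. We have $\mathbb E_x[fS]=m(1/\lambda-1)J$ and $\phi(t)-tm=e^{-t^2/2}I_1(t)$. So the inequality $\mathbb E_x[fS]\le\mathbb E_xS_+$ reads
$$e^{-t^2/2}I_1(t)J/t\le e^{-\tau^2/2}\,\mathbb E_\nu[S_+e^{-S}].\tag{15}$$

Let $\varsigma^2$ and $\mu_3$ be the second and third moments of $S$ under $\nu$, so that $|\mu_3|\le\varsigma\sqrt{\mu_4}$. Expand $\log\mathbb E_\nu e^{yS}$ and its derivative about $y=0$, and evaluate at $y=-1$. This gives
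$$\tau^2=\varsigma^2-\mu_3/3+O(\mu_4),\qquad J=\varsigma^2-\mu_3/2+O(\mu_4).$$
Consequently $\varsigma\asymp t$, $|\varsigma-\tau|\lesssim\sqrt{\mu_4}$, and $\varsigma-\tau=\mu_3/(6\varsigma)+O(\mu_4/\varsigma)$.

The second derivative of $y_+e^{-\varsigma y}$ is a measure of bounded total variation, uniformly in $\varsigma$. Integrate (13) for $S/\varsigma$ against it, and use the recurrence $I_{k+1}=kI_{k-1}-\varsigma I_k$. With all $I_k$ evaluated at $\varsigma$, we obtain
$$\mathbb E_\nu[S_+e^{-S}]=\varsigma I_1\Big(1-\frac{\mu_3I_3}{6\varsigma^2I_1}+O(\epsilon)\Big).$$

Let $R(y)=\log(I_1(y)/y)$. Then $R'=-I_2/I_1-1/y$ and $|R''|\lesssim y^{-2}$. Taking logarithms in (15) yields
$$R(t)-\frac{t^2}2\le R(\tau)-\frac{\tau^2}2+\frac{\mu_3}{6\varsigma^2I_1}\,(2I_1-\varsigma I_2-I_3)+O(\epsilon).$$
The term with $\mu_3$ vanishes by the recurrence. Since $R'(y)\le-1/y$, we get $(\tau^2-t^2)/2+\log(\tau/t)\lesssim\epsilon$. This gives (14). ∎

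For an edge with levels $t,t'$, let $z,\theta$ be the increments seen from $t$, and let $z'$ be the increment seen from $t'$. Define the symmetric function
$$F(t,t')=\int_t^{t'}\!\phi\;\int_t^{t'}\!\frac h\phi\;-\;\frac{h(t)H(t,z)+h(t')H(t',z')}2.$$

**Lemma 4.** *On every edge, $|F|\le K(1+|t|)^Ch(t)z^4$. The same bound holds if $h$ is replaced in $F$ by a function whose derivatives of order $0$ to $4$ are at most $K(1+|t|)^Ch$ in modulus.*

*Moreover, there are constants $\gamma,\sigma_1>0$ such that, if $\sigma\le\sigma_1$ and $|t-\beta|\le\gamma\beta$, then*
$$F\le-c\,h(t)\,G(\theta)/t^2.$$

*Proof:* With $\bar t$ the midpoint, $y\mapsto F(\bar t-y,\bar t+y)$ is even and $O(|y|^3)$. It therefore vanishes to fourth order. By (9), $\phi$ and $h$ vary by at most a factor $K$ between $t$ and $t'$. The denominators in $H$ are at least $\sigma^2/4$. So the fourth derivative is at most $K(1+|t|)^Ch(t)$, and $|t-t'|\le K|z|$. This proves the first part.

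For the second part, (9) gives $|t-t'|\le1$. Let $m$ now be the smaller of the two values of $T_rf$, and let $me^\theta$ be the larger. Write $k(y)$ and $\lambda(y)$ for the values of $h/v^2$ and $\lambda$ at $me^y$. Put $\ell_\lambda(\theta)=\lambda^{-2}\ell(1+\lambda(e^\theta-1))$. Then
$$-F=k(0)\ell_{\lambda(0)}(\theta)+k(\theta)\ell_{\lambda(\theta)}(-\theta)-(e^\theta-1)\int_0^\theta k(y)e^{-y}dy.$$
Since $dt/dy=-1/v$, the first four derivatives of $\log k$ are $O(\gamma+1/\beta)$. So are $1-\lambda$ and its first four derivatives.

If $k$ is constant and $\lambda=1$, then
$$-F/k(0)=2\theta\sinh\theta-4(\cosh\theta-1)\ge\theta^4/6.$$
In general, $-F/k(0)$ vanishes to fourth order at $\theta=0$, and it is within $O(\gamma+1/\beta)$ of this function in $C^4[0,4]$. Thus $-F\ge k(0)\theta^4/12$ for $\theta\le4$, if $\gamma$ and $\sigma_1$ are small.

For $\theta\ge4$ we have $\ell_\lambda(\theta)\ge\ell(e^\theta)\ge3e^\theta$ and $k(y)\le k(0)e^{y/2}$. Hence $-F\ge k(0)e^\theta$.

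In both cases $-F\gtrsim k(0)G(\theta)\ge k(\theta)G(-\theta)$. This covers either endpoint. ∎

Let $\mathcal I=[(1-\gamma)\beta,(1+\gamma)\beta]$ when $\sigma\le\sigma_1$, and let $\mathcal I=\emptyset$ otherwise. For a sufficiently large fixed $C$, put
$$h^*(t)=K(1+|t|)^Ch(t)\,\mathbf 1\{t\notin\mathcal I\}.$$
By (11),
$$h^*(t)\lesssim e^{-c(\beta^2+t^2)}\ \text{ for all }t,\qquad h^*(t)\lesssim\phi(t)e^{-c(\beta^2+|t|)}\ \text{ for }t\le0.\tag{16}$$
These bounds survive multiplication by a further factor $K$. Define
$$\mathrm{Err}(f)=\int_0^{r_0}\mathbb E[h^*(t)q]\,dr,\qquad\mathrm{Gain}_f(r)=\int_0^r\mathbb E\Big[\frac{h(t)}{t^2}\sum_iG(\theta_i);\ t\in\mathcal I\Big]dr',$$
$$\Omega(f)=\big|\phi(\bar\Phi^{-1}(\mathbb Ef))^2-W_1[f]\big|.$$

**Proposition 1.** *For a small enough choice of $\sigma_1$, we have $\Psi_f'(r)\ge-\mathbb E[h^*(t)q]$. Moreover, for $\frac12\le r\le r_0$,*
$$\Psi_f(r)-\Psi_f(0)\ge c\,\mathrm{Gain}_f(r)+\frac{c\,\Omega(f)}{\log^2(1/\Omega(f))}-\mathrm{Err}(f).\tag{17}$$

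*Proof:* We have $r\partial_rm=\frac12\sum_i(m-m_i)$. Using (11) and symmetrizing over each edge gives
$$\Psi_f'(r)=\frac r{\sigma^2}\,\mathbb E\Big[h(t)\Big(1-\alpha\sum_iH(t,z_i)\Big)-\alpha\sum_iF(t,t(x^i))\Big].\tag{18}$$
Where $t\notin\mathcal I$, apply the first parts of Lemmas 3 and 4. Where $t\in\mathcal I$, apply their second parts. There the gain from Lemma 4 exceeds twice the loss from Lemma 3, because $t^{-2}\log^5(2/\sigma)\to0$ as $\sigma\to0$. This proves everything except the term containing $\Omega$.

For that term, let $a=\mathbb Ef$ and fix $r_1\le\frac12$. For $r\le r_1$ put
$$\varrho=\frac{r_1^2-r^2}{\sigma^2},\qquad k=\sqrt{\frac{1-\varrho}{1+\varrho}},\qquad\tilde\psi_r(m)=-\Lambda_\varrho(m,m).$$
Then $\tilde\psi_r$ satisfies the two differential relations in (11) with $\tilde h=2k\phi(t)\phi(kt)$ in place of $h$. Here $k^2\ge3/5$ and $\omega=1-o(1)$, so $\tilde h\lesssim h$.

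For small $c$, the weights $h\pm c\tilde h$ are therefore nonnegative and admissible in Lemma 4. Applying the preceding argument to $\psi_r\pm c\tilde\psi_r$ on $[0,r_1]$ gives
$$\Psi_f(r_1)-\Psi_f(0)\ge c|P(r_1^2)|-\int_0^{r_1}\mathbb E[h^*q]\,dr,\qquad P(y):=\Lambda_y(a,a)-\langle f,T_yf\rangle.$$

The power series $P$ has coefficients bounded by $1$, and $|P'(0)|=\Omega(f)$. Markov's polynomial inequality, applied to its truncation at degree $j$, gives
$$\max_{[0,1/4]}|P|\ge\Omega(f)/(8j^2)-4^{-j}.$$
Choose $j=\lceil C\log(1/\Omega(f))\rceil$, and let $r_1^2$ attain the maximum. ∎

## IV. Functions Close to a Half-Space

Call $f$ *bad* if $\mathbb Ef=a$ and $\Psi_f(r_0)\le\Psi_f(0)$. We aim to show that no function is bad when $\sigma_0$ is small. When $W_1[f]>0$, put
$$w_i=\hat f_i/\sqrt{W_1[f]},\qquad L(x)=\sum_iw_ix_i,\qquad Q=\sum_iw_i^4.$$

**Lemma 5.** *Uniformly over bad $f$, we have $\Omega(f)=o(1)$ and $Q=o(1)$.*

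*Proof:* Let $\mathrm{Inf}_i(f)=\frac12\mathbb E|f(x)-f(x^i)|$. We first show that $\mathrm{Err}(f)\to0$ as $\max_i\mathrm{Inf}_i(f)\to0$, uniformly in $\sigma_0$. By (8) and (16), we may restrict to $\sigma$ bounded below and $|t|$ bounded above. There $q$ is at most a constant times $\sum_i(T_r\partial_if)^4$, where $\partial_i$ is the discrete derivative. By hypercontractivity,
$$\sum_i\mathbb E(T_r\partial_if)^4\le\sum_i\|T_{\sqrt r}\,\partial_if\|_2^{3-r}\lesssim\sigma^{-2}\max_i\mathrm{Inf}_i(f)^{(1-r)/2}.$$

Next suppose that a bad $f$ has an influence at least $\epsilon_1$, where $\epsilon_1$ is small and fixed. Replacing $f$ by $\max\{f(x),f(x^i)\}$ raises its mean by $\mathrm{Inf}_i(f)$. It multiplies $T_{r_0}f$ by at most $1/p$.

Apply this operation to the large influence, and repeat until all influences are at most $\epsilon_2$. This takes $j\le1+1/\epsilon_2$ steps. Scale the result down to a function $\tilde f$ of mean $a+\epsilon_1$. Then $T_{r_0}f\ge p^jT_{r_0}\tilde f$.

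For fixed $j$, multiplication by $p^j$ changes any level above $\beta/2$ by $O(j\log(1/p)/\beta)=o(1)$. At levels below $\beta/2+1$, the function $\psi_{r_0}$ is $1-o(1)$. Hence, by (17),
$$\Psi_f(r_0)\ge\Psi_{\tilde f}(r_0)-o(1)\ge\psi_0(a)+c\epsilon_1-\mathrm{Err}(\tilde f)-o(1).$$
For small $\epsilon_2$ this contradicts badness.

So all influences of $f$ are $o(1)$, and $\mathrm{Err}(f)=o(1)$. Now (17) gives $\Omega(f)=o(1)$. Finally, $Q\le\max_iw_i^2=o(1)$. ∎

For the rest of this section, fix a bad $f$. Put
$$\eta^2=Q+\Omega(f),\qquad N=\log(1/\eta),\qquad u(x)=\frac{s-rL(x)}\sigma.$$
Then $0<\eta=o(1)$ and $\max_i|w_i|\le\sqrt\eta$. By Lemma 2,
$$\mathbb E\big[|f-\mathbf 1\{L>s\}|\,|L-s|\big]=\mathbb E(L-s)_++sa-\sqrt{W_1[f]}\lesssim\eta^2.\tag{19}$$

Let $f_\varepsilon=f\,\mathbf 1\{L>s-\varepsilon\}$. The bound (19) also holds for $f_\varepsilon$, and $\mathbb E(f-f_\varepsilon)\lesssim\eta^2/\varepsilon$. By (8) and (16), there is a constant $C_1$ such that, for every function,
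$$\mathbb E[h^*q]\le\eta^3\quad\text{whenever }\sigma^{-2}\ge C_1N.\tag{20}$$

**Lemma 6.** *For every sufficiently small constant $\varepsilon>0$,*
$$\mathrm{Err}(f_\varepsilon)\lesssim Q+\eta^2N^{-10}.$$

*Proof:* Here $t$ and $q$ refer to $f_\varepsilon$. By (20), we may fix $r$ with $\sigma^{-2}\le C_1N$, so that $K=\eta^{-o(1)}$. Points with $|u|>CN$ contribute $O(\eta^3)$ by Hoeffding's inequality, and we discard them. Write $\Pi$ for factors of the form $K(1+|u|)^C$, and put
$$\xi=f_\varepsilon-\mathbf 1\{L>s\},\qquad E=T_r(|\xi|\,|L-s|).$$
Under $\mathbb P_x$, the variable $Y=(L-rL(x))/\sigma$ is centered with variance $1$. By (6),
$$|\mathbb P_x(Y>y)-\bar\Phi(y)|\le K(1+|y|)^C\sqrt Q\,\phi(y)\qquad(|y|\lesssim N).\tag{21}$$

*Step 1: a pointwise bound.* Let $u^*=u$ if $u>0$, and $u^*=\max\{u,\min\{t,0\}\}$ otherwise. Put $\epsilon=E(x)/\phi(u^*)$. We claim that
$$q\le\Pi\big(Q+\min\{1,\epsilon\}^{3/2}\big).\tag{22}$$
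By (8), we may assume that $\epsilon$ is below any prescribed factor $\Pi^{-1}$.

Let $j=\sqrt{\epsilon+Q}$. Splitting according to whether $|Y-u|\le j$ gives
$$\mathbb E_x|\xi|\le\Pi\phi(u)j+E(x)/(\sigma j)\le\Pi\phi(u^*)j.$$
Together with (21), this gives $|\bar\Phi(t)-\bar\Phi(u)|\le\Pi\phi(u^*)j$. Now $u^*$ lies between $u$ and $t$, and $|u^*|\le|u|$. It follows that $|t-u|\le1/(1+|u|)$, so $\phi(t)\asymp\phi(u)\asymp\phi(u^*)$.

Split the left side of (7) as $b_i+b_i'$, according to $f_\varepsilon=\mathbf 1\{L>s\}+\xi$. By (4),
$$\sum b_i'^4\le\Pi\phi(u)^4j^3,\qquad\sum b_i^2\lesssim\phi(u)^2.$$
By (21),
$$|b_i|\le\mathbb P_x(|L-s|\le2|w_i|)\le\Pi\phi(u)(|w_i|+\sqrt Q).$$
Therefore $\sum b_i^4\le\Pi\phi(u)^2\big(\sqrt{Q\sum b_i^4}+Q\phi(u)^2\big)$, which implies $\sum b_i^4\le\Pi\phi(u)^4Q$. This proves (22).

By (16), the term $Q$ in (22) contributes $O(Q)$ to $\mathbb E[h^*q]$. For the other term we bound $\Pi$ by $KN^C$, and absorb $K$ into $h^*$.

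*Step 2: points with $\beta^2+|t|\ge N^{0.1}$.* Here we use $\min\{1,\epsilon\}^{3/2}\le\epsilon$. If $u\le0$, then (16) gives $h^*(t)/\phi(u^*)\lesssim e^{-cN^{0.1}}$. By (19), these points contribute at most $N^Ce^{-cN^{0.1}}\eta^2$.

Suppose that $u>0$. Since $f_\varepsilon\le\mathbf 1\{L>s-\varepsilon\}$, (21) gives $t\ge u-\varepsilon/\sigma-1$. For small $\varepsilon$, (16) then gives
$$h^*(t)\lesssim e^{-cN^{0.1}}e^{-c'(\beta^2+u^2)},$$
with $c'$ independent of $\varepsilon$. By self-adjointness of $T_r$ and (19), it suffices to show that
$$\mathbb E_y\big[e^{-c'(\beta^2+u^2)}/\phi(u);\ 0<u\le CN\big]\lesssim1\quad\text{whenever }\xi(y)\ne0.$$
Such a point has $L(y)>s-\varepsilon$. So under $\mathbb P_y$ we have $u\le u_0-rY$, where $u_0=|s|+\varepsilon/\sigma$. By (21), the expectation is at most
$$Ce^{-c'\beta^2}\sum_{k\ge0}e^{(k+1)^2/2-c'k^2-(k-u_0)_+^2/2}\le Ce^{-c'\beta^2+C(1+u_0)^2}.$$
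This is bounded when $\varepsilon$ is small.

*Step 3: points with $\beta^2+|t|<N^{0.1}$.* Here $|u^*|\lesssim N^{0.1}$, so the contribution is at most $e^{CN^{0.2}}\,\mathbb E[E^{3/2}]$. By (19) and Hoeffding's inequality, $\mathbb E(|\xi||L-s|)^{1+r^2/2}\lesssim N\eta^2$. Hypercontractivity then gives
$$\mathbb E[E^{3/2}]\lesssim(N\eta^2)^{3/(2+r^2)}\lesssim N^2\eta^2e^{-c\sigma^2N}.$$
Since $\sigma^2\gtrsim N^{-0.1}$ on this region, the contribution is $O(\eta^2N^{-10})$. Integrating over $r$ completes the proof. ∎

Fix $\varepsilon<d/2$ so that Lemma 6 applies to both $\varepsilon$ and $\varepsilon/4$. Define $r_*\le r_0$ by
$$\sigma(r_*)=\max\{\sigma_0,(C_1N)^{-1/2}\}=o(1).$$
By (20) and Proposition 1,
$$\Psi_f(r_*)\le\psi_0(a)+\eta^3.\tag{23}$$

**Lemma 7.** *For every fixed $M$, if $\sigma_0$ is small enough, then $\mathrm{Gain}_{f_\varepsilon}(r_*)\ge MQ-\eta^3$.*

*Proof:* Fix a small constant $\sigma_2$, and let $\sigma\in[\sigma_2,2\sigma_2]$. Choose a smooth nondecreasing $\chi_0$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Put $\chi=\chi_0(t-\beta)$ and $\tilde\chi=\chi_0(u-\beta)$, where $t$ is the level of $f_\varepsilon$.

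By (19) and the Berry–Esseen theorem, $\mathbb E|f_\varepsilon-\mathbf 1\{L>s\}|\lesssim\eta$, and hence $\mathbb E|m-\bar\Phi(u)|=O_{\sigma_2}(\eta)$. Since $\chi$ is a Lipschitz function of $m$, we get $\mathbb E|\chi-\tilde\chi|=O_{\sigma_2}(\eta)$. By (4), the degree-one coefficients of $\chi$ and $\tilde\chi$ differ by $O_{\sigma_2}(\eta\sqrt N)$ in $\ell^2$, and so also in $\ell^4$.

Write $\tilde\chi=A(L)$. The smooth function $A$ decreases from $1$ to $0$ within a bounded interval. So the $i$th coefficient of $\tilde\chi$ is $w_i(\mathbb EA'(Z)+o(1))$, and $|\mathbb EA'(Z)|\ge c$ with $c$ independent of $\sigma_2$. Therefore
$$\sum_i\hat\chi_i^4\ge cQ-\eta^{7/2}.$$

On the other hand, $|\chi(x)-\chi(x^i)|\lesssim\beta^{-1}|\theta_i|\,\mathbf 1\{|t-\beta|\le2\}$. Also $\theta_i^4\lesssim G(\theta_i)\log^4(2/\sigma)$, and $h\asymp\beta$ when $|t-\beta|\le2$. By Jensen's inequality, the integrand in $\mathrm{Gain}$ is at least
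$$c\beta^3\log^{-4}(2/\sigma)\sum_i\hat\chi_i^4.$$
The corresponding interval of $r$ has length $\asymp\sigma_2^2$. The coefficient of $Q$ after integration is thus at least $c\sigma_2^{-1}\log^{-4}(2/\sigma_2)$. This exceeds $M$ for small $\sigma_2$. ∎

The last lemma shows that the mass removed by the truncation pays for itself. Put $\Delta=\mathbb E(f-f_\varepsilon)$.

**Lemma 8.** *For every fixed $M$, if $\sigma_0$ is small enough, then*
$$\Psi_f(r_*)\ge\Psi_{f_\varepsilon}(r_*)+M\Delta-O_M(\eta^2N^{-10}).$$

*Proof:* Assume $\Delta>0$. Take $r=r_*$, and write $T=T_r$ and $\psi=\psi_r$. For $|k|\lesssim\sigma^{-2}\lesssim N$, we have uniformly in $y$
$$\log\mathbb E_y\,e^{k(L-rL(y))}=k^2\sigma^2/2+O(N^3\eta).\tag{24}$$

*Step 1: an exceptional set.* Let
$$\mathcal F=\{y:\sigma u(y)\ge d+\varepsilon/2,\ Tf(y)\ge\bar\Phi(\beta)\}.$$
On $\mathcal F$, (12) gives $\psi(Tf)\ge\frac12$. Chernoff's bound and (24) give $Tf_{\varepsilon/4}\le\bar\Phi(\beta+\varepsilon/(8\sigma))$ there, so $\psi(Tf_{\varepsilon/4})\le\frac14$. By (17) and Lemma 6,
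$$\Psi_f(r_*)\ge\Psi_{f_{\varepsilon/4}}(r_*)+\tfrac14\mathbb P(\mathcal F)\ge\psi_0(a)-C\eta^2+\tfrac14\mathbb P(\mathcal F).$$
Now (23) implies $\mathbb P(\mathcal F)\lesssim\eta^2$.

*Step 2: a tilted average.* Split $f-f_\varepsilon$ into boundedly many pieces according to the value of $s-L$. Use intervals $[\varepsilon',\varepsilon'+\varepsilon/16)$ with $\varepsilon\le\varepsilon'\le2d$, and one half-line contained in $[2d,\infty)$. Some piece $\zeta$ has $\mathbb E\zeta\asymp\Delta$.

- For a bounded piece, let $k\sigma^2=d-\varepsilon/4$ and $\mathcal R=\{|\sigma u-\varepsilon'-k\sigma^2|\le\varepsilon/8\}$.
- For the half-line, let $k=0$ and $\mathcal R=\{\sigma u\ge3d/2\}$.

In both cases $\sigma u\ge d+\varepsilon/2$ on $\mathcal R$. Put $g(y)=\mathbb E_y[\zeta e^{kL}]/\mathbb E_y[e^{kL}]$. For $j=c\beta^2$ with $c$ small, we claim that
$$\mathbb Eg\asymp\Delta,\qquad\mathbb E[g;\mathcal R^c]\lesssim e^{-2j}\Delta,\qquad T\zeta\ge e^{j-\beta^2/2}g\ \text{ on }\mathcal R.\tag{25}$$

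For the half-line, $g=T\zeta$, and (25) follows from Chernoff's bound. For a bounded piece, let $(\mathbf x,\mathbf y)$ be an $r$-correlated pair, and put
$$W=L(\mathbf x)-rL(\mathbf y)=\sigma u(\mathbf y)-(s-L(\mathbf x)).$$
By (24),
$$g(\mathbf y)=(1+o(1))\,\mathbb E\big[\zeta(\mathbf x)e^{kW-k^2\sigma^2/2}\mid\mathbf y\big].$$
On the support of $\zeta$, $L(\mathbf x)$ is bounded. So (24) also gives $\log\mathbb E[e^{k'W}\mid\mathbf x]=k'^2\sigma^2/2+O(1)$ there, for $|k'|\lesssim\sigma^{-2}$. This proves the first assertion of (25).

Off $\mathcal R$ we have $|W-k\sigma^2|>\varepsilon/16$, so Chernoff's bound proves the second. On $\mathcal R$ we have $W\le k\sigma^2+\varepsilon/8$. Hence $g\le2e^{(d-\varepsilon/8)^2/(2\sigma^2)}\,T\zeta$, which proves the third.

*Step 3: little of $g$ lies on $\mathcal F$.* We show that
$$\mathbb E[g;\mathcal F]\lesssim\eta^2N^{-10}.\tag{26}$$
The map $\zeta\mapsto g$ is a product of binary channels whose flip probabilities lie in $[p/2,2p]$.

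Suppose first that $\sigma^2N\ge C_2\log N$, with $C_2$ a large constant. Each channel factors through a symmetric one with flip probability $p/4$. So $g=T_{1-p/2}\,g'$ for some $0\le g'\le1$ with $\mathbb Eg'\lesssim\eta^2$. Hypercontractivity gives $\mathbb E[g;\mathcal F]\lesssim\eta^{2+c\sigma^2}$, which proves (26).

Otherwise $j\gtrsim N/\log N$. Let $S(y)=\mathbb P(g\ge e^{-y})$. By (25), $\mathcal R\cap\{g\ge e^{-j}\}\subseteq\mathcal F$, and hence $S(j)\lesssim\eta^2$.

Apply (5) to $\zeta$ under the tilted law at $x$, whose flip probabilities we denote by $p_i$. We have $g(x^i)/g(x)\le\max\{1,\pi_i^*/p_i\}$. Also $D(\pi\|p_i)\ge\frac{p_i}2\log^2(\pi/p_i)$ for $\pi\ge p_i$. Therefore
$$\sum_i\Big(\log\frac{g(x^i)}{g(x)}\Big)_+^2\lesssim\sigma^{-2}\log\frac1{g(x)}.$$

Let $j'=j/40$ and $j/2\le y\le j-2j'$. Let $\chi$ be $0$ where $\log g\le-y-j'$, be $1$ where $\log g\ge-y$, and be linear in $\log g$ in between. Along an edge, $\log g$ changes by at most $\log(2/p)\le j'$. So (3) gives
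$$S(y)\log\frac1{S(j)}\le\mathrm{Ent}(\chi^2)\lesssim\frac j{j'^2\sigma^2}\,S(y+2j')\lesssim S(y+2j').$$
Ten iterations yield $S(j/2)\lesssim\eta^2N^{-10}$. Since $\mathbb E[g;\mathcal F]\le S(j/2)+e^{-j/2}\mathbb P(\mathcal F)$, (26) follows.

*Step 4: conclusion.* On $\mathcal R\setminus\mathcal F$, (12) gives $\psi'(Tf)\ge e^{\beta^2/2}$. By concavity and (25),
$$\Psi_f(r_*)-\Psi_{f_\varepsilon}(r_*)\ge\mathbb E[\psi'(Tf)\,T\zeta]\ge e^j\,\mathbb E[g;\mathcal R\setminus\mathcal F].$$
The last expectation is nonnegative. By (25) and (26), it is also at least $c\Delta-C\eta^2N^{-10}$. Since $e^j\to\infty$, we may replace $e^j$ by $M/c$. ∎

## V. Non-Interactive Simulation

### A. Unequal Marginals

**Theorem 1 (Exact Gaussian optimality).** *For every compact $\mathcal K\subset\{(a,b)\in(0,1)^2:a\ne b\}$, there is $\rho_0<1$ such that, for all $\rho\in[\rho_0,1)$, $(a,b)\in\mathcal K$ and $n\ge1$,*
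$$\overline\Theta_n(a,b)<\overline\Theta(a,b)=\Lambda_\rho(a,b).$$
*Likewise, on every compact subset of $\{(a,b)\in(0,1)^2:a+b\ne1\}$, for all $\rho$ close enough to $1$ and all $n$,*
$$\underline\Theta_n(a,b)>\underline\Theta(a,b)=\Lambda_{-\rho}(a,b).$$

*Proof:* By complementing one or both outputs, it suffices to treat the minimum with $a+b<1$. By (2) and Lemma 1, it suffices to show that no function is bad when $\sigma_0$ is small. The argument is the same for the mean $b$.

Suppose that $f$ is bad. We have $\Psi_{f_\varepsilon}(0)\ge\psi_0(a)-C\Delta$. Apply (17) to $f_\varepsilon$ at $r_*$. Bound its error by Lemma 6, and use Lemmas 7 and 8 with $M$ a large constant. Together with (23), this gives
$$Q+\Delta+\frac{c\,\Omega(f_\varepsilon)}{\log^2(1/\Omega(f_\varepsilon))}\lesssim\eta^2N^{-10}.\tag{27}$$
In particular, $Q$ and $\Delta$ are $O(\eta^2N^{-10})$. By (4),
$$|\Omega(f_\varepsilon)-\Omega(f)|\lesssim\Delta\sqrt{\log(e/\Delta)}=o(\eta^2).$$
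Since $\Omega(f)=\eta^2-Q$, we get $\Omega(f_\varepsilon)\asymp\eta^2$. The left side of (27) is then at least $c\eta^2N^{-2}$. This is impossible, because $N\to\infty$ as $\sigma_0\to0$. ∎

**Corollary 1.** *Let $a,b\in(0,1)$ with $a\ne b$ and $a+b\ne1$, and let $\rho$ be close enough to $1$. A pair of bits with these marginals can be simulated arbitrarily well from the binary source if and only if*
$$\Lambda_{-\rho}(a,b)\le\mathbb P(U=V=1)\le\Lambda_\rho(a,b).$$

The intermediate values are obtained by mixing $f$ with the constant $a$. So at these marginals the binary source is exactly as powerful as a Gaussian source with the same correlation.

### B. Equal Marginals

For $a=M/2^k\in(0,1)$, let $\mathcal L_a$ be the set of points whose first $k$ coordinates form one of the first $M$ strings in lexicographic order. For fixed $n$, the optimality of $\mathcal L_a$ at low noise is a consequence of edge isoperimetry; compare [18]. The point of the next theorem is that the threshold does not depend on $n$.

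**Theorem 2.** *For each dyadic $a\in(0,1)$ and all $\rho$ close enough to $1$,*
$$\overline\Theta(a,a)=\langle\mathbf 1_{\mathcal L_a},T_\rho\mathbf 1_{\mathcal L_a}\rangle.$$

*Proof:* Put $I(f)=\sum_S|S|\hat f_S^2$ and $I_a=I(\mathbf 1_{\mathcal L_a})$. The map $a\mapsto I_a$ is a multiple of the Takagi function, so it is uniformly continuous. We use two results on $\{0,1\}$-valued functions.

- Bourgain [19]: for all $A,\epsilon>0$ there are $j,J$ such that, if $\sum_{|S|>j}\hat f_S^2\le A/j$, then $f$ is $\epsilon$-close in $L^1$ to a function of $J$ coordinates.
- Harper [20] and Ellis, Keller and Lifshitz [21]: if $\mathbb Ef=a'$, then $I(f)\ge I_{a'}$. Moreover, up to a symmetry of the cube, $\mathbb E|f-\mathbf 1_{\mathcal L_{a'}}|\le C(I(f)-I_{a'})$.

By [5, Lemmas 1 and 3], it suffices to consider $f=g$ with values in $\{0,1\}$. Suppose that such functions beat $\mathcal L_a$ along a sequence $\rho\to1$. Then
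$$\sum_S(1-\rho^{|S|})\hat f_S^2\le(1-\rho)I_a.$$
So for each fixed $j$, eventually $\sum_{|S|>j}\hat f_S^2\le2I_a/j$. Hence $f$ is $\epsilon$-close to a function of $J$ coordinates, with $J$ depending only on $\epsilon$ and $a$.

Fix the other coordinates at random, and call the restriction $f'$. The displayed inequality gives $\mathbb EI(f')\le I_a+o(1)$. Also, $f'$ is $2\epsilon$-close to $f$ on average. By the continuity of $I_a$ and the second result, some restriction is close both to $f$ and to a copy of $\mathcal L_a$. Letting $\epsilon\to0$, we may assume that $\xi=f-\mathbf 1_{\mathcal L_a}$ satisfies $y:=\mathbb E|\xi|\to0$.

The function $T_\rho\mathbf 1_{\mathcal L_a}$ is within $k(1-\rho)/2$ of $\mathbf 1_{\mathcal L_a}$ everywhere. By hypercontractivity, the advantage of $f$ is
$$2\langle\xi,T_\rho\mathbf 1_{\mathcal L_a}\rangle+\langle\xi,T_\rho\xi\rangle\le-y\big(1-k(1-\rho)\big)+y^{2/(1+\rho)}.$$
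This is nonpositive once $y\le e^{-4k}$ and $k(1-\rho)\le\frac12$, a contradiction. ∎

### C. Mossel's Problem

**Theorem 3.** *There are $0<\rho_1<\rho_0<1$ such that*
$$\underline\Theta\big(\tfrac14,\tfrac14\big)=\begin{cases}\big(\frac{1-\rho}4\big)^2,&0<\rho\le\rho_1,\\[2pt]\Lambda_{-\rho}\big(\frac14,\frac14\big),&\rho_0\le\rho<1.\end{cases}$$

*Proof:* The second case is Theorem 1. In the first case, antipodal subcubes attain the stated value. Suppose that it is beaten along a sequence $\rho\to0$. After negating the argument of $g$, we have $\{0,1\}$-valued $f,g$ of mean $\frac14$ with $\langle f,T_{-\rho}g\rangle<(\frac{1-\rho}4)^2$. Their degree-one parts then satisfy $\langle f^{(1)},g^{(1)}\rangle\ge\frac18-O(\rho)$.

The odd part of $f$ takes values in $\{0,\pm\frac12\}$ and has squared norm at most $\frac18$. The same holds for $g$. So both odd parts, and both degree-one parts, are $o(1)$ apart in $L^2$.

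Sort the coefficients of $f^{(1)}$, and pass to a subsequence. Its law converges to that of $\sum_ic_iX_i+c_0Z$, which has variance $\frac18$ and is supported on $\{0,\pm\frac12\}$. This forces $c_0=0$ and exactly two nonzero $c_i$, both of modulus $\frac14$. Up to symmetry, $f$ and $g$ therefore converge in $L^1$ to the indicator of $A=\{x_1=x_2=1\}$.

Put $\xi=f-\mathbf 1_A$, $\xi'=g-\mathbf 1_A$ and $y=\mathbb E|\xi|+\mathbb E|\xi'|$. The function $T_{-\rho}\mathbf 1_A$ equals $(1-\rho)^2/4$ on $A$, and is at least $(1-\rho^2)/4$ elsewhere. By (4) and Parseval's identity,
$$\langle f,T_{-\rho}g\rangle-\Big(\frac{1-\rho}4\Big)^2\ge\frac{\rho(1-\rho)}4\,y-C\rho y^2\log(e/y)-\rho^2y.$$
The right side is nonnegative for small $\rho$ and $y$, a contradiction. ∎

### D. Comparisons to Other Bounds

Take $a=b=\frac14$. The maximal correlation lower bound [2] is trivial for $\rho\ge1/3$. The bound $(1-2\rho-\rho^2)/16$ of [5] is trivial for $\rho\ge\sqrt2-1$. Reverse small-set expansion [3] gives $\exp(-2\log4/(1-\rho))$, where $2\log4\approx2.77$. Theorem 1 gives
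$$\underline\Theta\big(\tfrac14,\tfrac14\big)=\exp\Big(-\frac{s^2+o(1)}{1-\rho}\Big),\qquad s^2=\bar\Phi^{-1}\big(\tfrac14\big)^2\approx0.455.$$
Thus the conjecture of [5] holds at high noise, and its value is exponentially too large at low noise.

The restriction $a\ne b$ in Theorem 1 is necessary. Indeed, $a-\Lambda_\rho(a,a)$ has order $\sqrt{1-\rho}$, whereas a dyadic lexicographic set loses only $O(1-\rho)$.

## VI. Concluding Remarks

At low noise, the binary NIS problem has two kinds of optimal protocols. Lexicographic sets are optimal for equal dyadic marginals, and Hamming balls of growing dimension are optimal for unequal marginals.

Our proofs do not give usable values for the thresholds, and they leave three questions open. The first is the value of $\underline\Theta(\frac14,\frac14)$ for $\rho_1<\rho<\rho_0$. The second is the rate at which $\rho_0$ must approach $1$ as $b\to a$. The third is the exact value of $\overline\Theta(a,a)$ at low noise when $a$ is not dyadic.
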